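\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Superlinear lower bounds for computation trees\\ with transcendental gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider computation trees over the reals whose gates are arbitrary binary
functions from an o-minimal structure. Examples are $\exp$, $\log$, real powers,
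Pfaffian functions and polynomials of unbounded degree. We prove a lower bound
$\Omega(n\log n/\log\log n)$ on the depth of such trees for ELEMENT DISTINCTNESS
and a lower bound $\Omega(n^2/\log n)$ for KNAPSACK. The earlier methods for these
gates give at most linear bounds. As a consequence, computing
$\prod_{i,j}(X_i-Y_j)$ requires $\Omega(n\log n/\log\log n)$ additions even when
multiplications and divisions are free. For polynomial gates the bound for ELEMENT
DISTINCTNESS holds for probabilistic trees as well.
\end{abstract}

\section*{Introduction}

The standard lower bounds of computational geometry are proved for algebraic
computation trees. Ben-Or \cite{BenOr}, following \cite{SteeleYao}, showed that these
trees need depth $\Omega(n\log n)$ to decide whether $n$ real numbers are distinct
(ELEMENT DISTINCTNESS). They need depth $\Omega(n^2)$ to decide whether some subset of
the numbers has sum $1$ (KNAPSACK). Probabilistic versions were obtained in \cite{G99}.
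These proofs rest on B\'ezout's inequality, so they need gates of small degree. On the
other hand, the real RAM is often equipped with $\exp$, $\log$ and other analytic
functions \cite{PS}, and then any power $x^d$ costs a constant number of steps.

The problem of lower bounds for such gates was taken up by Grigoriev and Vorobjov
\cite{GV}. For trees with Pfaffian gates they proved a bound $\Omega(\sqrt{\log M})$ on
testing membership in a polyhedron with $M$ faces, when $M$ is large enough. The square
root comes from Khovanskii's estimates \cite{Kh}, which replace B\'ezout's inequality and
are exponential in the square of the number of gates. The two problems above have
$2^{\Theta(n\log n)}$ and $2^{\Theta(n^2)}$ faces, so this approach stops at
$\sqrt{n\log n}$ and $n$, respectively. Rabin's theorem \cite{Rabin} admits analytic
tests, but its bounds do not exceed the number of variables. To our knowledge, no
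superlinear bound has been known for either problem once $\exp$ and $\log$ are allowed.
The same square root limits the bounds on additive complexity that come from counting real
roots (see \cite{BC}, \cite{Risler}).

In this paper we prove superlinear bounds, close to the algebraic ones, which do not
depend on the gates at all. The gates may be any binary functions definable in an
o-minimal structure. They may be discontinuous and may vary with $n$, and linear
combinations are free of charge. In this model the depth is
\[
\Omega\left(\frac{n\log n}{\log\log n}\right)\ \text{ for ELEMENT DISTINCTNESS},\qquad
\Omega\left(\frac{n^2}{\log n}\right)\ \text{ for KNAPSACK}.
\]
These bounds fall short of Ben-Or's by the factors $\log\log n$ and $\log n$, and we do not
know whether the factors can be removed. The sine and the integer part are covered only on
bounded intervals.

The main idea comes from Grigoriev's paper on real communication complexity \cite{G08}.
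It has two parts. First, by the chain rule, the matrix of second derivatives of a computed
function factors through the derivatives of the intermediate results, whatever their
degrees are. This goes back to Abelson \cite{Abelson}; see \cite{BDHLM} for recent
developments. Second, near a corner where $k$ hyperplanes meet, the product of the testing
polynomials has second derivatives of rank at least $k$. A rank cannot exceed the number of
variables, so this gives linear bounds only. We observe that the second derivatives
determine the {\it direction} of the corner, and we count the directions which one
factorization can produce.

Several other ingredients have precedents. Faces of polyhedra were detected through
curvature in \cite{GKV}, \cite{GV}. Counting by the dimension of a space of products is in
the spirit of Shoup and Smolensky \cite{SS} and of \cite{RBG}. We use Moreau's proximal map
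\cite{Moreau}, and limits of gradients of a barrier function are familiar from the theory
of characteristic cycles \cite{SV}.

In Section~\ref{path} we describe the model and attach to each path of a tree a closed set
of matrices. We show that this set contains few orthogonal projections from any suitably
separated family. In Section~\ref{face} we prove that if the inputs following a path
approach a face of a polyhedron and cannot cross the boundary of the polyhedron, then the
set contains the projection onto this face.

In Section~\ref{depth} we combine the two statements into a general bound for arrangements
and polyhedra (Theorem~\ref{main}). We apply it to the problems above, to sorting and to
additive complexity. In Section~\ref{prob} we treat probabilistic trees with polynomial
gates of unbounded degree. There the argument of Section~\ref{face} is replaced by the
least-term argument of \cite{G08}.

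\section{Second derivatives along a path of a tree}\label{path}

Fix an o-minimal expansion of the field $\RR$. The word {\it definable} means definable in
it with real parameters. The reader may think of a structure which contains all
semialgebraic functions, $\exp$, $\log$, the analytic functions restricted to compact boxes
and the Pfaffian functions on open boxes. Such a structure exists by \cite{DM94},
\cite{Wilkie}, \cite{Sp}. A partial function is extended by $0$. Logarithms in the bounds
are binary.

\begin{definition}
A {\it tree with $q$-ary gates} on inputs $x\in\RR^N$ is a finite rooted ternary tree. Each
inner vertex carries a definable function $g:\RR^q\to\RR$ and $q$ affine forms with real
coefficients. The variables of these forms are $x$ and the values computed at the ancestors
of the vertex. The vertex applies $g$ to the values of the forms and branches according to
the sign ($<,=,>$) of the result. Every leaf either accepts or rejects.
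\end{definition}

Let $\Gamma$ be a path from the root to a leaf, with gates $g_1,\dots,g_t$. Ignoring the
branchings, we can run its instructions on any $x\in\RR^N$. Denote the arguments of the
$k$-th gate by $u_k\in\RR^q$ and its value by $z_k$. Then
\begin{equation}\label{program}
u=Ax+Bz+c,\qquad z_k=g_k(u_k),\quad 1\le k\le t .
\end{equation}
Here $u=(u_1,\dots,u_t)$, the matrices $A,B$ and the vector $c$ are constant, and $u_k$
involves only the $z_l$ with $l<k$.

We introduce three matrices with variable entries:
\begin{itemize}
\item a diagonal $N\times N$ matrix $\Lambda$;
\item a block diagonal $t\times qt$ matrix $D$ with blocks of size $1\times q$;
\item a symmetric block diagonal $qt\times qt$ matrix $W$ with blocks of size $q\times q$.
\end{itemize}
Together they have $m=N+tq(q+3)/2$ free entries. The matrix $BD$ is strictly lower
triangular, so $\det(I-BD)=1$. Put
\[
J=(I-BD)^{-1}A,\qquad H(\Lambda,D,W)=\Lambda J^TWJ\Lambda .
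\]
Denote by $\cR(\Gamma)$ the closure of the set of all matrices
$(I+H(\Lambda,D,W))^{-1}$, where the free entries take real values for which the inverse
exists. This set depends on $A$ and $B$ only, and not on the gates.

\begin{lemma}\label{chain}
(cf. \cite{Abelson}, \cite{G08}) Replace the gates in (\ref{program}) by any functions
$\gamma_k$, and let $f(x)=\sum_k\psi_k(u_k(x))$. Assume that $\gamma_k$ and $\psi_k$ are of
class $C^2$ near $u_k(x_0)$ for every $k$. Then $\Hess f(x_0)=H(I,D,W)$ for suitable real
$D$ and $W$.
\end{lemma}

\begin{proof}
Let the blocks of $D$ be the gradients of the $\gamma_k$. From $du=A\,dx+B\,dz$ and
$dz=D\,du$ we get $du=J\,dx$. Let $J_k$ be the $k$-th block of $q$ rows of $J$. For a
$C^2$ function $\psi$ the chain rule gives
\[
\Hess(\psi\circ u_k)=J_k^T(\Hess\psi)J_k+\sum_{j=1}^q(\partial_j\psi)\Hess u_{k,j}.
\]
Each $\Hess u_{k,j}$ is a linear combination of the matrices
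$\Hess z_l=\Hess(\gamma_l\circ u_l)$ with $l<k$. By induction on $k$, the matrix
$\Hess(\psi\circ u_k)$ has the shape $\sum_{l\le k}J_l^TW_lJ_l$ with symmetric $W_l$. It
remains to sum over $k$.
\end{proof}

By a {\it minor form} we mean a real linear combination of minors, of any sizes, of a
variable $N\times N$ matrix. The empty minor $1$ is allowed.

\begin{lemma}\label{minors}
Let $H=H(\Lambda,D,W)$. For every minor form $\ell$ we have
\[
\ell\bigl((I+H)^{-1}\bigr)=\frac{Q_\ell}{\det(I+H)},
\]
where $Q_\ell$ is a polynomial of degree at most $2$ in each of the $m$ free entries.
\end{lemma}

\begin{proof}
By Jacobi's identity, a minor of $(I+H)^{-1}$ equals, up to sign, a minor of $I+H$ divided
by $\det(I+H)$. A minor of $I+H$ is a linear combination of minors of $H$ with constant
coefficients. So it suffices to bound the degrees of a minor of $H$.

The matrix $\Lambda$ multiplies a minor of $J^TWJ$ by a monomial of degree at most $2$ in
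each entry of $\Lambda$. To treat $D$ and $W$, put $G=I-BD$ and
\[
M=\begin{pmatrix}W&G^T\\ G&0\end{pmatrix},\qquad
\widetilde A=\begin{pmatrix}0\\ A\end{pmatrix}.
\]
Then $\det M=\pm1$ and
\[
M^{-1}=\begin{pmatrix}0&G^{-1}\\ G^{-T}&-G^{-T}WG^{-1}\end{pmatrix},\qquad
\widetilde A^TM^{-1}\widetilde A=-J^TWJ .
\]
For a set $\alpha$ of indices let $\widetilde A_\alpha$ consist of the corresponding columns
of $\widetilde A$. By the Schur complement formula, the minor of $J^TWJ$ with rows $\alpha$
and columns $\alpha'$ equals
\[
\pm\det\begin{pmatrix}M&\widetilde A_{\alpha'}\\ \widetilde A_\alpha^T&0\end{pmatrix}.
\]
The last matrix is affine in the free entries of $D$ and $W$. The coefficient of each entry
is a matrix of rank at most $2$: an entry of $D$ contributes rank at most $1$ to each of
$G$ and $G^T$, and an entry of $W$ occupies at most two positions. Hence the determinant has
degree at most $2$ in each entry.
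\end{proof}

For a linear subspace $L\subset\RR^N$ denote by $\Pi_L$ the matrix of the orthogonal
projection onto $L$.

\begin{definition}
A finite family $\cL$ of linear subspaces of $\RR^N$ is {\it $r$-separated} if for every
$L\in\cL$ some product of $r$ minor forms is nonzero at $\Pi_L$ and vanishes at
$\Pi_{L'}$ for all other $L'\in\cL$.
\end{definition}

\begin{corollary}\label{count}
Let $\cL$ be $r$-separated, and let $\Gamma$ have at most $t$ gates. Then the number of
$L\in\cL$ with $\Pi_L\in\cR(\Gamma)$ is at most $(2r+1)^{N+tq(q+3)/2}$.
\end{corollary}

\begin{proof}
The separating products of these subspaces are linearly independent as functions on
$\cR(\Gamma)$. By continuity they are independent on the dense subset of the matrices
$(I+H)^{-1}$. By Lemma~\ref{minors}, multiplication by $\det(I+H)^r$ turns them into
polynomials of degree at most $2r$ in each of the $m$ free entries. Such polynomials form a
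space of dimension $(2r+1)^m$.
\end{proof}

\section{Second derivatives near a face of a polyhedron}\label{face}

We use the following standard properties of o-minimal structures (see \cite{vdD},
\cite{DM96}).
\begin{itemize}
\item A definable function on $(0,1)$ has a limit in $[-\infty,\infty]$ at $0$.
\item Definable choice: in a definable family of nonempty sets one can select a point of
each set by a definable map.
\item Given finitely many definable sets and functions in $\RR^j$, there is a cylindrical
partition of $\RR^j$ into finitely many $C^2$ cells such that the sets are unions of cells
and the functions are of class $C^2$ on each cell.
\end{itemize}
Here $\RR^0$ is a cell, and a cell in $\RR^j$ lies over a cell $\sigma'\subset\RR^{j-1}$. It is
either the graph of a definable $C^2$ function $\varphi$ on $\sigma'$, or the band between two
such functions $\varphi_1<\varphi_2$, where $\varphi_1=-\infty$ and $\varphi_2=+\infty$ are
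allowed. In particular, a definable set of positive measure contains a ball.

For each gate $g_k$ of a path $\Gamma$ fix a partition of $\RR^q$ into cells on which $g_k$
is of class $C^2$ and has constant sign. Choose one cell $\sigma_k$ for each $k$. We call the
set
\[
S=\{x\in\RR^N:\ u_k(x)\in\sigma_k,\ 1\le k\le t\}
\]
a {\it stratum} of $\Gamma$. The set of inputs which follow $\Gamma$ is a finite union of
strata. The number of strata will play no role. Our first lemma provides a substitute for
the product of the testing polynomials.

\begin{lemma}\label{barrier}
For every stratum $S$ there are a definable open set $O\subset\RR^N$ and definable $C^2$
functions $\beta,h:O\to[0,\infty)$ with the following properties:
\begin{enumerate}
\item[(i)] $S=\{x\in O: h(x)=0\}$;
\item[(ii)] for every real $b$ the set $\{x\in O:\beta(x)\le b\}$ is closed in $\RR^N$;
\item[(iii)] at every point of $O$, the Hessian of any linear combination of $\beta$ and $h$
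has the shape $H(I,D,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we attach to every cell $\sigma\subset\RR^j$ an open set $O_\sigma$, functions
$\beta_\sigma,h_\sigma$ satisfying (i) and (ii) with $\sigma$ in place of $S$, and a $C^2$
retraction $\rho_\sigma:O_\sigma\to\sigma$. For $j=0$ both functions are zero. Suppose that
$O',\beta',h',\rho'$ are attached to the base $\sigma'$ of $\sigma$. Write a point of $\RR^j$
as $(a,s)$ with $s\in\RR$, and put $\bar a=\rho'(a)$.

If $\sigma$ is the graph of $\varphi$, take $O_\sigma=O'\times\RR$ and
\[
\rho_\sigma=(\bar a,\varphi(\bar a)),\qquad \beta_\sigma=\beta'(a),\qquad
h_\sigma=h'(a)+(s-\varphi(\bar a))^2 .
\]
If $\sigma$ is a band, take
$O_\sigma=\{(a,s):a\in O',\ \varphi_1(\bar a)<s<\varphi_2(\bar a)\}$ and
\[
\rho_\sigma=(\bar a,s),\qquad
\beta_\sigma=\beta'(a)+\frac1{s-\varphi_1(\bar a)}+\frac1{\varphi_2(\bar a)-s},\qquad
h_\sigma=h'(a),
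\]
where $1/\infty=0$. In both cases the required properties follow from those for $\sigma'$.

Now replace each gate $g_k$ by the $C^2$ function $\gamma_k=g_k\circ\rho_{\sigma_k}$ on
$O_{\sigma_k}$. Let $O$ be the open set of inputs on which the modified program is defined.
Denote its arguments by $\tilde u_k$ and put
\[
\beta=\sum_k\beta_{\sigma_k}(\tilde u_k),\qquad h=\sum_kh_{\sigma_k}(\tilde u_k).
\]
The two programs agree as long as their arguments lie in the cells $\sigma_k$. This gives
(i). Suppose that $x_\nu\to x$ and $\beta(x_\nu)\le b$. By induction on $k$, the points
$\tilde u_k(x_\nu)$ converge, their limit lies in $O_{\sigma_k}$, and therefore the values of
$\gamma_k$ converge too. This gives (ii). Property (iii) follows from Lemma~\ref{chain}.
\end{proof}

The next lemma is a known feature of definable families. We include a proof.

\begin{lemma}\label{limit}
Let $V\subset\RR^N$ be a definable open set and let $p:(0,1)\times V\to\RR^N$ be definable.
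Assume that $p(\eps,w)\to p_0(w)$ as $\eps\to0$, for each $w\in V$. Then for almost every
$w\in V$ the map $p_0$ and the maps $p(\eps,\cdot)$ with small $\eps$ are differentiable at
$w$, and $\partial_wp(\eps,w)\to\partial_wp_0(w)$.
\end{lemma}

\begin{proof}
We may treat one coordinate of $p$ and one partial derivative $\partial_j$. Take a cell
decomposition with $\eps$ as the last coordinate. Up to a null set, $V$ is a finite union of
open cells $V'$ such that $p_0$ is $C^1$ on $V'$ and $p$ is $C^1$ on
$\{w\in V',\ 0<\eps<\theta(w)\}$, for some positive continuous $\theta$.

For $w\in V'$ the derivative $\partial_jp(\eps,w)$ has a limit in $[-\infty,\infty]$. Suppose
that this limit exceeds $\partial_jp_0(w)$ on a set of positive measure. Then for some integer
$k$ the definable set
\[
\{w\in V':\ \theta(w)>1/k,\ \ \partial_jp(\eps,w)>\partial_jp_0(w)+1/k\ \text{ for all }\eps<1/k\}
\]
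has positive measure, so it contains a ball. Integrate the inequality along a segment in this
ball parallel to the $j$-th axis, and let $\eps\to0$. This contradicts the convergence of $p$
at the ends of the segment. The opposite inequality is excluded in the same way.
\end{proof}

The {\it direction} of a nonempty convex set is the linear subspace parallel to its affine
hull.

\begin{proposition}\label{corner}
Let $S$ be a stratum of $\Gamma$, let $K\subset\RR^N$ be a closed convex polyhedron, and let
$F$ be a face of $K$ with direction $L$. Assume that $T=S\cap K$ is open in $S$, and that the
closure of $T$ contains a nonempty relatively open subset of $F$. Then
$\Pi_L\in\cR(\Gamma)$.
\end{proposition}

\begin{proof}
Take $O,\beta,h$ from Lemma~\ref{barrier} and put
\[
O_1=\{x\in O:\ \dist(x,T)\le\dist(x,S\setminus T)\},
\]
where the distance to the empty set is infinite. The set $O_1$ is closed in $O$. Since $T$ is
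both open and closed in $S$, we have $O_1\cap S=T$, and $T$ lies in the interior of $O_1$.

For $w\in\RR^N$ and $\eps,\delta\in(0,1)$ consider on $O_1$ the function
\[
E(x)=\tfrac12|x-w|^2+\eps\beta(x)+h(x)/\delta .
\]
Its sublevel sets are compact by (ii), so it attains its minimum. Choose a point of minimum
$p(\eps,\delta,w)$ definably. Since $h$ vanishes on $T$,
\begin{equation}\label{energy}
E(p(\eps,\delta,w))\le\tfrac12|x-w|^2+\eps\beta(x)\qquad\text{for all }x\in T .
\end{equation}
Thus, as $\delta\to0$, the point $p(\eps,\delta,w)$ stays in a compact subset of $O_1$, and the
value of $h$ at it tends to $0$. So it converges to a point $p(\eps,w)\in O_1\cap S=T$. In
particular, $p(\eps,\delta,w)$ is an interior point of $O_1$ for small $\delta$.

Next we let $\eps\to0$. Take a ball $F_0$, open in the affine hull of $F$, which lies in the
relative interior of $F$ and in the closure of $T$. The cone of outer normals of $K$ along $F$
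has full dimension in $L^\perp$. Hence the sum $V$ of $F_0$ and the relative interior of this
cone is open in $\RR^N$. For $w\in V$ the point of $K$ nearest to $w$ is the orthogonal
projection $p_0(w)$ of $w$ onto the affine hull of $F$, and $p_0(w)\in F_0$. Therefore
$\dist(w,T)=\dist(w,K)$, and (\ref{energy}) implies
\[
\limsup_{\eps\to0}|p(\eps,w)-w|\le\dist(w,K).
\]
Since $p(\eps,w)\in K$ and the nearest point is unique, $p(\eps,w)\to p_0(w)$. Note that
$\partial_wp_0=\Pi_L$.

Finally we differentiate. Fix $\eps$ and put $f=\eps\beta+h/\delta$. By Lemma~\ref{limit}, for
almost every $w\in V$ and all small $\delta$ the map $p=p(\eps,\delta,\cdot)$ is differentiable at
$w$. For such $w$ and small $\delta$, the points $p(w')$ with $w'$ close to $w$ are interior
points of $O_1$. Hence they satisfy $p(w')+\nabla f(p(w'))=w'$, and so
\[
\bigl(I+\Hess f(p(w))\bigr)\,\partial_wp(w)=I .
\]
By (iii), $\partial_wp(\eps,\delta,w)\in\cR(\Gamma)$. The set $\cR(\Gamma)$ is closed, so
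Lemma~\ref{limit} gives $\partial_wp(\eps,w)\in\cR(\Gamma)$ for almost every $w\in V$. For almost
every $w$ this holds for all $\eps=1/2,1/3,\dots$ at once. A second application of
Lemma~\ref{limit} gives $\Pi_L=\partial_wp_0(w)\in\cR(\Gamma)$.
\end{proof}

\section{Lower bounds for arrangements and polyhedra}\label{depth}

An {\it arrangement} is a finite union of affine hyperplanes. Its {\it flats} are the nonempty
intersections of these hyperplanes, and its {\it chambers} are the connected components of its
complement.

\begin{theorem}\label{main}
Let a tree of depth $t$ with $q$-ary gates accept the set $\Sigma\subset\RR^N$, and let $\cL$ be
an $r$-separated family. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $\Sigma$ is dense in $\RR^N$ and disjoint from an arrangement, and every $L\in\cL$ is
the direction of a flat of this arrangement;
\item[(b)] $\Sigma$ is a closed convex polyhedron, and every $L\in\cL$ is the direction of a face
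of $\Sigma$.
\end{enumerate}
Then
\[
|\cL|\le3^t\,(2r+1)^{N+tq(q+3)/2}.
\]
\end{theorem}

\begin{proof}
The set $\Sigma$ is a finite union of strata of accepting paths. Fix $L\in\cL$.

In case (a) take a flat $\Phi$ with direction $L$, and a point of $\Phi$ lying only on those
hyperplanes which contain $\Phi$. Let $K$ be the closure of a chamber adjacent to this point. Then
$F=K\cap\Phi$ is a face of $K$ with direction $L$. The boundary of $K$ lies in the arrangement, so
$S\cap K$ is open in $S$ for every stratum $S\subset\Sigma$. In case (b) put $K=\Sigma$ and let $F$
be a face with direction $L$. Here $S\cap K=S$.

In both cases $\Sigma\cap K$ is dense in $K$. So $F$ is covered by the closures of finitely many
sets $S\cap K$, and one of these closures contains a nonempty relatively open subset of $F$. By
Proposition~\ref{corner}, $\Pi_L\in\cR(\Gamma)$ for some path $\Gamma$. There are at most $3^t$
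paths, and we apply Corollary~\ref{count} to each of them.
\end{proof}

We now exhibit separated families in the space $\RR^{2n}$ with coordinates
$x_1,\dots,x_n,y_1,\dots,y_n$. A {\it matching of size $d$} is an injective map $\mu$ from a
$d$-element subset of $\{1,\dots,n\}$ to $\{1,\dots,n\}$. Put
\[
L_\mu=\{(x,y):\ x_i=y_{\mu(i)}\text{ for all }i\in\dom\mu\}.
\]
For an $n\times n$ matrix $C$ with entries $0$ and $1$ put $L_C=\{(x,y):\ y=-Cx\}$.

\begin{lemma}\label{families}
(a) For every $d$, the subspaces $L_\mu$ with $\mu$ of size $d$ form a
$(\lceil\log n\rceil+1)$-separated family. So do their orthogonal complements.

(b) The $2^{n^2}$ subspaces $L_C$ form an $n^2$-separated family.
\end{lemma}

\begin{proof}
(a) Consider the block of the projection onto $L_\nu$ or $L_\nu^\perp$ whose rows correspond to $x$
and whose columns correspond to $y$. It has the entries $\pm1/2$ at the positions $(i,\nu(i))$ and
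zeros elsewhere. So its minor with rows $\alpha$ and columns $\alpha'$ is nonzero if and only if
$\alpha\subset\dom\nu$ and $\nu(\alpha)=\alpha'$.

Given $\mu$, put $\alpha_0=\dom\mu$. For $1\le k\le\lceil\log n\rceil$ let $\alpha_k$ consist of those
$i\in\alpha_0$ for which the $k$-th binary digit of $i-1$ equals $1$. Take the product, over all
$k\ge0$, of the minors with rows $\alpha_k$ and columns $\mu(\alpha_k)$. It is nonzero for $\nu=\mu$.
If it is nonzero for a matching $\nu$ of size $d$, then $\dom\nu=\alpha_0$, and $\mu^{-1}\nu$ is a
permutation of $\alpha_0$ preserving every $\alpha_k$. Hence $\nu=\mu$.

(b) The columns of $U=\binom{I}{-C}$ form a basis of $L_C$. Thus the first $n$ columns of
$\Pi_{L_C}=U(U^TU)^{-1}U^T$ form the matrix $U(U^TU)^{-1}$. Let $\ell_0$ be the minor in the first $n$
rows and columns. Let $\ell_{ij}$ be the determinant obtained from it by putting row $n+i$ in the
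place of row $j$. At $\Pi_{L_C}$ we have
\[
\ell_0=1/\det(U^TU)\ne0,\qquad \ell_{ij}=-C_{ij}\,\ell_0 .
\]
Therefore the product
\[
\prod_{C_{ij}=1}\ell_{ij}\ \prod_{C_{ij}=0}(\ell_0+\ell_{ij})
\]
is nonzero at $\Pi_{L_{C'}}$ if and only if $C'=C$.
\end{proof}

From now on the gates are binary. Recall that EMPTINESS \cite{G08}, also called set disjointness,
asks whether $\{x_1,\dots,x_n\}$ and $\{y_1,\dots,y_n\}$ are disjoint.

\begin{corollary}\label{distinct}
A tree which solves ELEMENT DISTINCTNESS or EMPTINESS for $2n$ real numbers has depth at least
\[
\left(\frac15-o(1)\right)\frac{n\log n}{\log\log n}.
\]
The same bound holds if the tree accepts merely a dense subset of the complement of the corresponding
arrangement.
\end{corollary}

\begin{proof}
For each of the $n!$ permutations $\pi$, the subspace $L_\pi$ is a flat of both arrangements.
Theorem~\ref{main}(a) and Lemma~\ref{families}(a) give
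$\log n!\le t\log3+(2n+5t)\log(2\lceil\log n\rceil+3)$.
\end{proof}

\begin{corollary}\label{knapsack}
A tree which solves KNAPSACK for $2n$ real numbers has depth at least $(1/10-o(1))\,n^2/\log n$.
\end{corollary}

\begin{proof}
Exchange the labels of the leaves, so that the tree accepts the complement of the arrangement. The
hyperplanes $y_i+\sum_jC_{ij}x_j=1$, $1\le i\le n$, belong to the arrangement and meet in a flat with
direction $L_C$. By Theorem~\ref{main}(a) and Lemma~\ref{families}(b),
$n^2\le t\log3+(2n+5t)\log(2n^2+1)$.
\end{proof}

\begin{corollary}
Each of the following problems requires depth $\Omega(n\log n/\log\log n)$:
\begin{enumerate}
\item[(a)] sorting $2n$ real numbers, where a leaf outputs affine forms in the inputs and the computed
values;
\item[(b)] deciding whether the convex hull of $2n$ points in the plane has $2n$ vertices;
\item[(c)] testing membership in the permutohedron, that is, in the convex hull of all permutations of
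the vector $(1,2,\dots,2n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
ELEMENT DISTINCTNESS reduces to (a) by comparing neighbours in the output. It reduces to (b) by the map
$s\mapsto(s,s^2)$. Both reductions take $O(n)$ steps. The faces of the permutohedron correspond to the
ordered partitions of the coordinates into blocks, and the direction of a face consists of the vectors
with zero sum on each block. The blocks $\{x_i,y_{\pi(i)}\}$ give the direction $L_\pi^\perp$. So (c)
follows from Theorem~\ref{main}(b) and Lemma~\ref{families}(a).
\end{proof}

The {\it additive complexity} of a real polynomial is the least number of additions and subtractions in
a straight-line program which computes it. Real constants, multiplications and divisions are free.

\begin{corollary}\label{additive}
Let $P\ne0$ be a real polynomial divisible by $\prod_{1\le i,j\le n}(X_i-Y_j)$. Then the additive
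complexity of $P$ is $\Omega(n\log n/\log\log n)$. The same bound holds for the size of any circuit which
computes $P$ with binary polynomial gates of arbitrary degrees.
\end{corollary}

\begin{proof}
A circuit followed by the test $P\ne0$ accepts a dense subset of the complement of the arrangement of
EMPTINESS. So the second statement follows from Corollary~\ref{distinct}.

A program with $s$ additive operations can be written as
\[
v_k=M_k+M_k'\quad(1\le k\le s),\qquad P=M_{s+1}.
\]
Here each of $M_k,M_k'$ is a nonzero constant times a product of integer powers of the variables and of
$v_1,\dots,v_{k-1}$. We may assume that no $v_k$ vanishes identically.

Restrict the variables to positive values and take their natural logarithms as the inputs of a tree. In
these coordinates the equations $X_i=Y_j$ still define the arrangement of EMPTINESS. Suppose that the tree
has found the signs of $v_1,\dots,v_{k-1}$ and the numbers $\ln|v_l|$, $l<k$. Then $v_k=\pm e^a\pm e^{a'}$
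with known signs and with affine forms $a,a'$ in the available values. One vertex computes $v_k$ and
rejects if it is zero, and the next vertex computes $\ln|v_k|$. The tree accepts if all $v_k$ are nonzero.
It has depth $2s$ and accepts a dense set, on which $P\ne0$. Corollary~\ref{distinct} applies again.
\end{proof}

\begin{remark}
Sorting by comparisons shows that Corollary~\ref{distinct} is tight up to a factor $O(\log\log n)$. Linear
decision trees of depth $O(n^2\log n)$ exist for KNAPSACK \cite{KLM}, so Corollary~\ref{knapsack} is tight up
to a factor $O(\log^2n)$. For $q$-ary gates the same proofs give these lower bounds divided by $O(q^2)$.
\end{remark}

\begin{remark}
Theorem~\ref{main} counts separated directions, and not all faces. So it does not contain the bound of
\cite{GV} for an arbitrary polyhedron. Some restriction of this kind is unavoidable for our gates, since one
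binary gate recognizes any polygon in the plane.
\end{remark}

\section{Lower bound for probabilistic trees with polynomial gates}\label{prob}

A {\it probabilistic tree} is a probability distribution on a finite set of trees, and its depth is the
largest of their depths. It solves a problem if on every input its answer is correct with probability at
least $2/3$. The bounds of \cite{G99} concern arithmetic gates. Here the gates are binary polynomials with no
restriction on their degrees.

\begin{theorem}\label{random}
A probabilistic tree with binary polynomial gates which solves ELEMENT DISTINCTNESS or EMPTINESS for $2n$ real
numbers has depth $\Omega(n\log n/\log\log n)$.
\end{theorem}

\begin{proof}
We use the points and the least terms from the last section of \cite{G08}. Let $t$ be the depth. Every value
computed in the trees is a polynomial in the input. Choose an integer $e\ge2$ greater than the degrees of all
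these polynomials.

Fix a permutation $\pi$ and pass to the orthonormal coordinates
\[
X_i=(x_i+y_{\pi(i)})/\sqrt2,\qquad Z_i=(x_i-y_{\pi(i)})/\sqrt2,\qquad 1\le i\le n .
\]
Write each nonzero computed polynomial as $\sum_lc_l(X)Z^l$. Its {\it least term} is the nonzero term with the
smallest weight $\sum_il_ie^i$. This term is unique by the choice of $e$. Choose $X^0\in\RR^n$ with distinct
coordinates at which the coefficients of all the least terms are nonzero. Let $a^\pi(s)$ be the point with
$X=X^0$ and $Z_i=s^{e^i}$ for all $i$. Let $a_i^\pi(s)$ be obtained from it by setting $Z_i=0$. For small $s>0$
the point $a^\pi(s)$ lies outside the arrangement, while $a_i^\pi(s)$ lies in it.

For small $s$ the sign of a nonzero computed polynomial at $a^\pi(s)$ is the sign of its least term. Hence in each
tree the path $\Gamma$ followed by $a^\pi(s)$ does not depend on small $s$. Let $P$ be the product of the nonzero
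polynomials computed along $\Gamma$, and let $c(X)Z^l$ be the product of their least terms. Denote by $\mu$ the
restriction of $\pi$ to $\{i:l_i>0\}$. If $l_i=0$, then none of these least terms contains $Z_i$, so $a_i^\pi(s)$
also follows $\Gamma$ for small $s$. Fix $s_0>0$ so small that all this holds for $0<s\le s_0$, for all trees and
all $\pi$ and $i$. We conclude that if a tree answers correctly at both $a^\pi(s_0)$ and $a^\pi_i(s_0)$, then
$i\in\dom\mu$.

For fixed $\pi$ and $i$ both answers are correct with probability at least $1/3$. So one of the trees has this
property for at least a third of all pairs $(\pi,i)$. We fix this tree. For at least $n!/5$ permutations $\pi$ the
matching $\mu$ then has size at least $n/6$, because $\frac15+\frac45\cdot\frac16=\frac13$. For each such $\pi$ we
have $\Pi_{L_\mu}\in\cR(\Gamma)$ by Lemma~\ref{monomial} below.

A matching of size at least $n/6$ extends to at most $\lfloor5n/6\rfloor!$ permutations. Apply
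Corollary~\ref{count} and Lemma~\ref{families}(a) to each of at most $n$ sizes and each of at most $3^t$ paths. We
obtain
\[
\frac{n!}{5}\le n\cdot3^t\,(2\lceil\log n\rceil+3)^{2n+5t}\,\lfloor5n/6\rfloor!\,,
\]
which implies the theorem.
\end{proof}

\begin{lemma}\label{monomial}
In the notation of the preceding proof, $\Pi_{L_\mu}\in\cR(\Gamma)$.
\end{lemma}

\begin{proof}
The function $f=-\ln|P|$ is the sum of the functions $-\ln|g_k(u_k)|$ over the gates of $\Gamma$ whose values are
nonzero polynomials. So Lemma~\ref{chain} applies to $f$ at $a^\pi(s)$ for small $s$.

Write $P=c(X)Z^l(1+\rho)$. Here $\rho$ is a finite sum of Laurent monomials in $Z$ of positive weight, whose
coefficients are rational in $X$ and regular at $X^0$. The operators $\partial/\partial X_i$ and
$Z_i\,\partial/\partial Z_i$ preserve the class of such sums, and every such sum tends to $0$ at $a^\pi(s)$ as
$s\to0$. Since
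\[
f=-\sum_il_i\ln Z_i-\ln|c(X)|-\ln(1+\rho),
\]
at the points $a^\pi(s)$ we have
\[
Z_iZ_j\frac{\partial^2f}{\partial Z_i\partial Z_j}\to l_i\delta_{ij},\qquad
Z_j\frac{\partial^2f}{\partial X_i\partial Z_j}\to0,\qquad
\frac{\partial^2f}{\partial X_i\partial X_j}=O(1).
\]

Take $\kappa>0$. Let $\Lambda$ be the diagonal matrix which multiplies both $x_i$ and $y_{\pi(i)}$ by
$\kappa s^{e^i}$. It multiplies $X_i$ and $Z_i$ by the same number. Therefore
\[
\Lambda\,\Hess f(a^\pi(s))\,\Lambda\ \longrightarrow\ H_\kappa=\kappa^2\sum_il_i\,\zeta_i\zeta_i^T
\qquad(s\to0),
\]
where $\zeta_i$ is the unit vector of the axis $Z_i$. The matrices on the left have the shape $H(\Lambda,D,W)$, and
$I+H_\kappa$ is invertible. Hence $(I+H_\kappa)^{-1}\in\cR(\Gamma)$. As $\kappa\to\infty$, this matrix tends to the
projection onto the subspace $\{Z_i=0\text{ for all }i\text{ with }l_i>0\}$, which is $L_\mu$.
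\end{proof}

\begin{remark}
We do not know whether Theorem~\ref{random} holds for all definable gates.
\end{remark}

\end{document}
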